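\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title{Extremal Random Walks on Amenable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entropy $h$ and the drift $\ell$ of a random walk on a group of growth rate $v$ satisfy Guivarc'h's inequality $h\le\ell v$. Vershik asked when equality holds, and the known examples with symmetric steps and positive drift rely on an underlying tree. We show that there are continuum many elementary amenable groups on which the simple random walk satisfies $h=\ell v>0$. More generally, given finitely many symmetric, finitely supported, generating random walks on a non-abelian free group, we construct an amenable quotient in which each of them has positive entropy and attains equality for every word metric.
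\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

In this paper we construct amenable groups on which the simple random walk has positive drift, and has as much entropy as its drift and the growth of the group allow. Let $\F_d$ be the free group on $d\ge2$ generators. By a \emph{step distribution} we mean a symmetric probability measure $\mu$ on $\F_d$ whose support is finite and generates $\F_d$. The associated random walk is $X_n:=g_1\cdots g_n$, where the increments $g_j$ are independent with law $\mu$. Let $G$ be a quotient of $\F_d$ and let $S$ be a finite generating set of $G$, with word length $|\cdot|_S$. Regarding $X_n$ as an element of $G$, one defines the \emph{entropy}, the \emph{drift} and the \emph{growth rate} by
\[
h(G,\mu):=\lim_{n}\frac{H(X_n)}{n},\quad
\ell_S(G,\mu):=\lim_{n}\frac{\EE|X_n|_S}{n},\quad
v_S(G):=\lim_{n}\frac{\log|\{g:|g|_S\le n\}|}{n},
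\]
where $H$ denotes Shannon entropy. The \emph{fundamental inequality} of Guivarc'h \cite{Gui80} states that
\begin{equation}\label{eq:fund}
h(G,\mu)\le\ell_S(G,\mu)\,v_S(G).
\end{equation}
We call $\mu$ \emph{extremal} for $(G,S)$ if the two sides of \eqref{eq:fund} are equal and positive. Our main result provides amenable groups in which prescribed random walks are extremal for all word metrics at once.

\begin{thm}\label{thm:main}
Let $\mu_1,\dots,\mu_m$ be step distributions on $\F_d$. There exists $c_0>0$ such that for each $c\in(0,c_0)$ there is a quotient $G$ of $\F_d$ with the following properties.
\begin{enumerate}
\item $G$ has a locally finite normal subgroup with infinite cyclic quotient. In particular, $G$ is elementary amenable.
\item $h(G,\mu_1)=c$.
\item For every $i\in\{1,\dots,m\}$ and every finite generating set $S$ of $G$,
\[
h(G,\mu_i)=\ell_S(G,\mu_i)\,v_S(G)>0.
\]
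\end{enumerate}
\end{thm}

For the simple random walk this has the following consequence.

\begin{cor}\label{cor:main}
For every $d\ge2$ there are continuum many pairwise non-isomorphic elementary amenable groups with a $2d$-regular Cayley graph on which the simple random walk satisfies $h=\ell v>0$.
\end{cor}

Let us now describe what was known about equality in \eqref{eq:fund}. The problem was posed by Vershik \cite{Ver00a}. It asks whether the random walk fills, on the exponential scale, the whole ball that it typically reaches. Equality holds for the simple random walk on $\F_d$, and for suitable walks on free products of finite groups (see Mairesse and Math\'eus \cite{MM07}). Gou\"ezel, Math\'eus and Maucourant \cite[Section 1]{GMM18} attribute these examples to the underlying tree, and record the expectation that equality always fails in more complicated groups. Building on work of Blach\`ere, Ha\"{\i}ssinsky and Mathieu \cite{BHM11}, they proved that a hyperbolic group which is not virtually free has no extremal step distribution. Dussaule and Gekhtman \cite{DG20} obtained strict inequality for a class of relatively hyperbolic groups.

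Amenable groups with positive entropy go back to Kaimanovich and Vershik \cite{KV83}, and Vershik raised the question of equality for free metabelian groups at the end of \cite{Ver00b}. Equality is easy to achieve in an amenable group if one allows zero drift or drops symmetry. An example of the second kind is the uniform measure on $\{t,at\}$ in the lamplighter group $(\Z/2)\wr\Z=\langle a,t\rangle$, with the word metric of this set. One can also pass from $\F_d$ to products such as $\F_d\times\Z$. However, we know of no earlier extremal step distribution on a group without non-abelian free subgroups.

\begin{rem*}
On a non-elementary hyperbolic group, a step distribution can be extremal for two word metrics only if they are proportional up to a bounded error (\cite[Theorem 1.5]{BHM11}). The simultaneous equality in Theorem \ref{thm:main} is therefore quite different from the equality on a tree. Our construction uses non-solvable finite groups, and it does not decide the case of free metabelian groups.
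\end{rem*}

We finish this section with an outline of the method. Starting from a virtually free group $\Gamma$, we construct a quotient which acts by skew products on $\Omega\times V$. Here $\Omega$ is a Schreier graph and $V$ is a large finite vector space. The random walk draws points of $\Omega$ into a finite reservoir, where their $V$-coordinates record random linear functions of the path. It releases them for good at a small rate $\kappa$. We show that the released coordinates are almost independent and uniform, so that the entropy is close to $\kappa\log|V|$. We also show that almost every value of a coordinate can be produced by a word of length close to $\log|V|/v_S(\Gamma)$. Hence \eqref{eq:fund} is almost an equality in the quotient. Iterating this step gives equality in the limit.

Several ingredients are borrowed. The use of flows on graphs to retain information in an amenable quotient is familiar from \cite{Ver00b,AGG05}. The set of points which visit the reservoir is an inverted orbit, as in \cite{BE12,AV17}. The entropy estimate combines the collision argument of the leftover hash lemma \cite{CW79,ILL89} with the decomposition by first divergence used for convolutional codes \cite{Vit67}. The approximation by HNN extensions goes back to Bieri and Strebel \cite{BS78}, and it was used to construct amenable limits of virtually free groups in \cite{OOS09}.

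Section \ref{sec:prelim} contains the background on random walks, lamplighter groups and HNN extensions. In Section \ref{sec:ext} we construct the skew products and estimate their entropy and drift. The main results are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

From now on $d$ and $\mu_1,\dots,\mu_m$ are fixed. We denote the free generators of $\F_d$ by $t,a_1,\dots,a_{d-1}$, and we use the same symbols for elements and measures and for their images in quotients.

\subsection{Entropy and Random Walks}

By subadditivity, the three limits defining $h$, $\ell_S$ and $v_S$ are infima. None of them increases on passing to a quotient, and $h$ is unchanged if the kernel is finite. We will use that $h>0$ in a non-amenable group, and Shannon's theorem that $-\frac1n\log\mu^{*n}(X_n)\to h$ almost surely (see \cite{KV83}). Recall also that every discrete random variable $Z$ satisfies
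\begin{equation}\label{eq:renyi}
H(Z)\ge-\log\sum_z\PP(Z=z)^2 .
\end{equation}

\begin{thm}[Carne \cite{Car85}, Varopoulos \cite{Var85}]\label{thm:carne}
Let $P$ be a symmetric substochastic matrix on a countable set, and let $d_P$ be the distance in the graph whose edges are the pairs with $P(x,y)>0$. Then $P^n(x,y)\le2\exp(-d_P(x,y)^2/2n)$ for all $x,y$ and $n\ge1$.
\end{thm}

The substochastic case follows from the stochastic one by increasing the diagonal entries. We also need the following standard observation.

\begin{lem}\label{lem:hash}
Let $b:V'\to V$ be a uniformly random linear map between finite vector spaces over $\Z/2$, and let $\mathcal C\subset V'$ have at least two elements. For all $x\in V'$ and $y\in V$ we have
\[
\PP\big(b(x)+y\notin b(\mathcal C)\big)\le|V|/(|\mathcal C|-1).
\]
\end{lem}

\begin{proof}
Two distinct non-zero vectors over $\Z/2$ are linearly independent. Hence the events $\{b(x+z)=y\}$, for $z\in\mathcal C\setminus\{x\}$, have probability $1/|V|$ and are pairwise independent. Now apply Chebyshev's inequality.
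\end{proof}

\subsection{The Lamplighter Group}

Let $B:=(\Z/3)^{d-1}\wr\Z$. Let $\beta:\F_d\to B$ map $t$ to the shift and $a_1,\dots,a_{d-1}$ to a basis of the lamp group at the origin. Let $\chi:\F_d\to\Z$ be the exponent sum of $t$. A \emph{quotient over $B$} is a quotient of $\F_d$ through which $\beta$, and hence $\chi$, factors. Every finite subgroup of $B$ consists of lamp configurations, and only the trivial one is normalized by $t$.

For $L\in\N$ let $K_L<B$ be the finite group of lamp configurations supported in $[-L,L]$. For a step distribution $\mu$ we set
\[
e_L(\mu):=\PP\big(\beta(X_n)\notin K_L\text{ for all }n\ge1\big).
\]

\begin{lem}\label{lem:escape}
Let $\mu$ and $\mu'$ be step distributions. As $L\to\infty$, the following hold.
\begin{enumerate}
\item $\sup_{x,y\in B}\sum_{n>L^4}\PP(\beta(X_n)\in xK_Ly)=o(\e^{-L})$.
\item $1/e_L(\mu)=O(L^4)$ and $e_L(\mu)=O(L^{-1/2})$.
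\item $e_L(\mu')=O(e_L(\mu))$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $B$ has exponential growth, Varopoulos' estimate (see \cite[Corollary 14.5]{Woe00}) gives $\sup_x\PP(\beta(X_n)=x)=O(\exp(-cn^{1/3}))$ for some $c>0$. As $\log|K_L|=O(L)$, this proves (1).

Next, $e_L(\mu)$ is the escape probability of the induced Markov chain on $K_L\backslash B$, so that $1/e_L(\mu)=\sum_{n\ge0}\PP(\beta(X_n)\in K_L)$. By (1) this sum is $O(L^4)$. If $n$ is at most a small multiple of $L$, then $\chi(X_n)=0$ implies $\beta(X_n)\in K_L$. By the local limit theorem on $\Z$, the sum is therefore at least a constant times $L^{1/2}$. This proves (2).

Finally, $e_L(\mu)$ is the infimum of $\frac12\sum_{x,g}\mu(g)(\psi(xg)-\psi(x))^2$ over the finitely supported functions $\psi$ on $K_L\backslash B$ which equal $1$ at the base point. Each element of $\supp\mu'$ is a product of elements of $\supp\mu$. Hence the Dirichlet form of $\mu'$ is at most a constant times that of $\mu$, uniformly in $L$, which gives (3).
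\end{proof}

By (3) we can fix, once and for all, an infinite set $\mathbb L\subset\N$ and numbers $r_1=1,r_2,\dots,r_m>0$ such that
\begin{equation}\label{eq:ratios}
e_L(\mu_i)/e_L(\mu_1)\to r_i\quad\text{as }L\to\infty\text{ in }\mathbb L .
\end{equation}

The next lemma says that a sparse sample of a lamplighter walk has small entropy and can be visited by a short path.

\begin{lem}\label{lem:sparse}
Let $\bar B$ be a quotient over $B$ such that $\bar B\to B$ has finite kernel, and let $\bar X_n$ be the random walk on $\bar B$ given by a step distribution. For each $\delta>0$ there is $\alpha>0$ such that the following hold for every $n\ge1$ and every random set $J\subset\{0,\dots,n\}$ with $\EE|J|\le\alpha n$.
\begin{enumerate}
\item $H\big(J,(\bar X_j)_{j\in J}\big)\le\delta n$.
\item In the Cayley graph of $\bar B$ for $t,a_1,\dots,a_{d-1}$, the shortest closed path through $1$ and all $\bar X_j$ with $j\in J$ has expected length at most $\delta n$.
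\end{enumerate}
\end{lem}

\begin{proof}
The position and the non-zero lamps of $\beta(X_k)$ lie in an interval around $0$ of expected length $O(\sqrt k)$. We can therefore choose $k$ such that the entropy and the expected length of $\bar X_k$ are at most $\delta k/4$.

The positions at the multiples of $k$ have joint entropy at most $\delta n/4$. Given these and $J$, each $\bar X_j$ has at most $|\supp\mu|^k$ possible values. Moreover, $H(J)\le-2n(\alpha\log\alpha+(1-\alpha)\log(1-\alpha))$ if $\alpha\le1/2$. This gives (1) for small $\alpha$. For (2), visit the positions at the multiples of $k$ in order, make a detour of length $O(k)$ for each $j\in J$, and return along the same positions.
\end{proof}

\subsection{HNN Extensions and their Actions}\label{sub:hnn}

\begin{defn}
An \emph{HNN quotient} is a quotient $\Gamma$ over $B$ which has no non-trivial finite normal subgroup and is of the form
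\[
\Gamma=\langle A,t\mid t^{-1}ct=\varphi(c)\text{ for }c\in C\rangle,
\]
where $A$ is finite, $C\le A$, the homomorphism $\varphi:C\to A$ is injective, and the stable letter is the image of $t\in\F_d$.
\end{defn}

In this situation $\beta(A)$ is a non-trivial finite $3$-group, and $\beta(C)\subset\beta(A)\cap t\beta(A)t^{-1}\ne\beta(A)$. Hence $[A:C]\ge3$, and $\Gamma$ has a non-abelian free subgroup of finite index. We write $|\cdot|$ for the word length with respect to $A\cup\{t^{\pm1}\}$, and we measure distances in $\Gamma$-sets using the same generators. We denote by $\|\nu\|$ the norm of convolution by $\nu$ on $\ell^2(\Gamma)$.

\begin{fact}\label{fact:vf}
Let $\Gamma$ be an HNN quotient.
\begin{enumerate}
\item For each step distribution $\mu$ there is $\rho<1$ such that $\PP(X_n=x)\le\rho^n$ and $\PP(X_nwX_n^{-1}=x)\le\rho^n$ for all $n$ and all $x,w\in\Gamma$ with $w\ne1$.
\item There is a polynomial $P$ such that the uniform measure on a non-empty subset $U$ of the ball of radius $r$ has norm at most $P(r)|U|^{-1/2}$.
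\item For $r\ge1$ there is a finite quotient $Q$ of $\Gamma$ with $\log|Q|=O(r)$ into which the ball of radius $r$ injects.
\end{enumerate}
\end{fact}

The first bound in (1) is Kesten's theorem \cite{Kes59}. For the second, a non-elementary hyperbolic group without non-trivial finite normal subgroups is not inner amenable (\cite[Theorem 2.35]{DGO17}). Thus the conjugation representation on $\ell^2(\Gamma\setminus\{1\})$ has no almost invariant vectors. The operator of $\mu$ in this representation is self-adjoint with non-negative entries, so its norm is less than one. Assertion (2) is the rapid decay property \cite{Haa79,Jol90}. For (3), embed $\Gamma$ in some $\mathrm{GL}_k(\Z)$ and reduce modulo a suitable integer of size $\e^{O(r)}$.

Let $\Omega$ be a right $\Gamma$-set on which $A$ acts freely. We denote by $\mathcal G(\Omega)$ the graph with vertex set $\Omega/A$ and edge set $\Omega/C$, in which $\omega C$ leads from $\omega A$ to $\omega tA$. Then $\mathcal T:=\mathcal G(\Gamma)$ is the Bass--Serre tree, with base vertex $o:=A$. For each $\omega\in\Omega$ the map $\gamma\mapsto\omega\gamma$ induces a covering of a component of $\mathcal G(\Omega)$ by $\mathcal T$. We write $\omega\sigma$ for the image of a vertex or path $\sigma$. The \emph{flow} of $(\omega,\gamma)$ is the sum modulo $2$ of the edges of the path $\omega[o,\gamma o]$. Since $\mathcal T$ is a tree, the flow of $(\omega,\gamma\gamma')$ is the sum of the flows of $(\omega,\gamma)$ and $(\omega\gamma,\gamma')$.

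\begin{defn}
Let $(\Omega,\circ)$ be a right $\Gamma$-set, and let $\pi$ be a finitely supported permutation of $\Omega$ which commutes with $C$. The action \emph{rewired by $\pi$} is given by
\[
\omega\cdot a:=\omega\circ a\quad(a\in A),\qquad\omega\cdot t:=\pi(\omega)\circ t .
\]
\end{defn}

The relations $ct=t\varphi(c)$ are preserved, so this is again an action of $\Gamma$. If the $\circ$-distance from $\omega$ to $\supp\pi$ exceeds $|\gamma|$, then $\omega\cdot\gamma=\omega\circ\gamma$, and the two actions give the same path $\omega[o,\gamma o]$.

\section{Entropy and Drift for Skew Product Actions}\label{sec:ext}

In this section we work under the following assumptions.
\begin{enumerate}
\item $\Gamma$ is an HNN quotient, $S$ is a finite generating set of $\Gamma$, and $v:=v_S(\Gamma)$.
\item $\theta>0$ satisfies $\theta r_i<h(\Gamma,\mu_i)$ for all $i$.
\item $0<\eta<\min\{1/2,v\}$.
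\item $L\in\mathbb L$ is large. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $L\to\infty$, with all objects which do not depend on $L$ held fixed.
\end{enumerate}
Our aim is a quotient of $\Gamma$ in which $\mu_i$ has entropy at least about $\theta r_i$ and drift at most about $\theta r_i/v$ (see Theorem \ref{thm:step}).

\subsection{Construction of the Action}

The conjugates of $C$ intersect trivially, and so do finitely many of them. We can therefore fix a finite quotient $Q_0$ of $\Gamma$ in which $A$ embeds and in which the conjugates of $C$ intersect trivially. Let $\Lambda$ and $\bar B$ be the images of $\Gamma$ in $Q_0\times\Z$ and $Q_0\times B$, and let $N_0\supset N_1$ be the respective kernels. The group $N_0/N_1$ is abelian. We call the $\Z$-coordinate of a point of $\Lambda$ its \emph{level}. Each level contains the same number $m_0$ of points.

A function $f:\Lambda/C\to\Alt(5)$ which is trivial on all but finitely many edges defines a permutation $(x,i)\mapsto(x,if(xC))$ of $\Lambda\times\{1,\dots,5\}$. The action rewired by this permutation has the form
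\begin{equation}\label{eq:junction}
(x,i)\cdot\gamma=(x\gamma,\,if_x(\gamma)).
\end{equation}
Here $f_x(\gamma)$ is the product of the labels $f^{\pm1}$ along the path $x[o,\gamma o]$, which we call its \emph{holonomy}. For fixed $\gamma$ it is trivial for all but finitely many $x$. The next lemma will allow us to move a single point from one copy of $\Lambda$ to another.

\begin{lem}\label{lem:junction}
The function $f$ can be chosen such that $\gamma\mapsto(f_x(\gamma))_{x\in\Lambda}$ maps $N_1$ onto $\bigoplus_{x\in\Lambda}\Alt(5)$.
\end{lem}

\begin{proof}
The group $\Lambda$ acts on $\mathcal G(\Lambda)$ from the left, and this action is transitive and faithful on edges. We first claim that for any two distinct edges there is a simple cycle containing exactly one of them. Call two edges equivalent if they belong to the same simple cycles. If the claim fails, then by transitivity each class has at least two elements. The cycle space modulo $2$ of a finite subgraph then has dimension at most half the number of its edges. But the subgraph on the levels $0,\dots,n$ has $nm_0/|C|$ edges and only $(n+1)m_0/|A|\le(n+1)m_0/(3|C|)$ vertices. This is a contradiction for $n\ge3$.

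Let $x\ne1$ have level $0$. After replacing $x$ by $x^{-1}$ if necessary, the claim gives an edge $e$ and a simple cycle $\sigma$ which contains $e$ but not $xe$. Give $xe$ a non-trivial label. We do this once for each pair $\{x,x^{-1}\}$. In addition, we take two further simple cycles and label one edge of each, by elements of order $3$ and $5$ respectively. All other labels are trivial. Translating by powers of the central element $t^{|Q_0|}\in\Lambda$, we place these finitely many configurations in disjoint ranges of levels. Then each $\sigma$ has trivial holonomy, whereas the corresponding $x\sigma$ does not.

Consider the homomorphisms $f_x:N_0\to\Alt(5)$, noting that $N_0$ is the fundamental group of $\mathcal G(\Lambda)$. Their images contain elements of order $3$ and $5$, so they are surjective. If $g\in\Gamma$ represents $x$, then $\ker f_x=g^{-1}(\ker f_1)g$. By construction $\ker f_x\ne\ker f_1$ if $x\ne1$ has level $0$. The same holds if $x$ has non-zero level. Indeed, otherwise $\ker f_{x^n}=\ker f_1$ for all $n$, while each $\gamma\in N_0$ lies in $\ker f_{x^n}$ for large $n$. Thus the kernels are pairwise distinct. By Hall's lemma \cite{Hal36}, any finitely many of the $f_x$ map $N_0$ onto the product of their images.

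Now fix $x$ and choose $\gamma\in N_0$ with $f_x(\gamma)\ne1$. Choose $\gamma'\in N_0$ such that $f_x(\gamma')$ does not commute with $f_x(\gamma)$, and such that $f_y(\gamma')=1$ for the finitely many $y\neq x$ with $f_y(\gamma)\ne1$. The image of $[\gamma,\gamma']$ is then non-trivial exactly at $x$. By simplicity, the image of $N_0$ contains the whole factor at $x$. Hence $N_0$ maps onto the direct sum. As this group is perfect, so does $N_1\supset[N_0,N_0]$.
\end{proof}

We fix such an $f$. For each $s\in\{t,a_1,\dots,a_{d-1}\}$ we can then choose $\hat s\in N_1s$ which acts in \eqref{eq:junction} by $(x,i)\mapsto(xs,i)$. We also choose $\tau\in N_1$ which acts as the $3$-cycle $(1,1)\mapsto(1,2)\mapsto(1,3)\mapsto(1,1)$.

The measure in the following lemma will supply our short words.

\begin{lem}\label{lem:nu}
There are $r\in\N$ and a symmetric probability measure $\nu$ on $\{\gamma\in N_0:|\gamma|_S\le2r\}$ such that $\|\nu\|\le\e^{-(v-\eta)r}$.
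\end{lem}

\begin{proof}
The $S$-ball of radius $r$ has at least $\e^{vr}$ elements, while the size of its image in $\Lambda$ grows linearly in $r$. Let $U$ be a largest fibre of this map, and let $\nu$ be the law of $gg'^{-1}$ for independent uniform $g,g'\in U$. By Fact \ref{fact:vf}(2), $\|\nu\|$ is at most $\e^{-vr}$ times a polynomial in $r$. Take $r$ large.
\end{proof}

Choose $R\in\N$ such that $\tau$, the elements $\hat s$, and the supports of $\nu,\mu_1,\dots,\mu_m$ lie in the ball of radius $R$ in $\Gamma$. We also require that the ball of radius $R$ around $1$ in $\Lambda$ contains level $0$ and every $x$ with $f(xC)\ne1$. Let $W>4R$ be a multiple of $|Q_0|$. So far nothing depends on $L$. By Fact \ref{fact:vf}(3), let $Q$ be a finite quotient of $\Gamma$ into which the ball of radius $\log^4L$ injects, with $\log|Q|=O(\log^4L)$.

\begin{defn}\label{def:omega}
The $\Gamma$-set $(\Omega,\circ)$ is the disjoint union of the following three parts.
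\begin{enumerate}
\item The \emph{tape} $\Theta:=(N_0\cap\beta^{-1}(K_L))\backslash\Gamma$, with base point $p$.
\item Four copies of $\Lambda/\langle t^{2W}\rangle$, numbered $2,\dots,5$. Each is identified as a set with the levels $-W+1,\dots,W$ of $\Lambda$.
\item The \emph{reservoir}, which consists of one copy of $Q$ for each $C$-orbit $xC$ of level $W$ in (2).
\end{enumerate}
For any fixed radius and large $L$, the natural map $\Theta\to\Lambda$ identifies the balls of that radius around $p$ and $1$. Near $p$ we may therefore regard $\Theta$ as copy number $1$ of $\Lambda$. Let $\pi$ act near the five base points by $(x,i)\mapsto(x,if(xC))$. For each orbit $xC$ in (3) and each $c\in C$, let $\pi$ also exchange $xc$ with the point $c$ of the corresponding copy of $Q$. We denote by $\cdot$ the action rewired by $\pi$.
\end{defn}

Paths and flows will always refer to the rewired action. Let $\Omega_\infty$ be defined in the same way, with $\Lambda$ in place of $\Theta$ and $\Gamma$ in place of $Q$. For any fixed radius and large $L$, the balls of that radius around $p$ in $\Omega$ and in $\Omega_\infty$ are isomorphic.

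Let $\Phi(\omega,\gamma)$ be the restriction of the flow of $(\omega,\gamma)$ to the \emph{reservoir edges}, that is, to the $C$-orbits in the reservoir. We have
\begin{equation}\label{eq:cocycle}
\Phi(\omega,\gamma\gamma')=\Phi(\omega,\gamma)+\Phi(\omega\cdot\gamma,\gamma').
\end{equation}
Let $D$ be the $\circ$-ball of radius $2R$ around $p$, and set $F:=D\cup(\Omega\setminus\Theta)$. Then $|D|=O(1)$ and $\log|F|=O(\log^4L)$. Moreover,
\begin{equation}\label{eq:outside}
\omega\cdot\gamma=\omega\circ\gamma\quad\text{and}\quad\Phi(\omega,\gamma)=0\qquad\text{if }\omega\notin F\text{ and }|\gamma|\le R.
\end{equation}

\begin{lem}\label{lem:pure}
The following hold in $\Omega$ and in $\Omega_\infty$.
\begin{enumerate}
\item If $\gamma$ lies in the group generated by the elements $\hat s$, then $\omega\cdot\gamma=\omega\circ\gamma$ and $\Phi(\omega,\gamma)=0$ for all $\omega\in\Theta$.
\item We have $p\cdot\tau\notin\Theta$. For $\omega\in\Theta\setminus\{p\}$ we have $\omega\cdot\tau=\omega$ and $\Phi(\omega,\tau)=0$.
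\item The group $\Delta:=\langle\supp\nu\rangle$ has a normal subgroup $\Delta_0\subset N_1$ of finite index, independent of $L$, such that $\omega\cdot\gamma=\omega$ and $\Phi(\omega,\gamma)=0$ for all $\gamma\in\Delta_0$ and $\omega\in\Theta$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $W>4R$, an element of length at most $R$ acts on $D\times\{1,\dots,5\}$ as in \eqref{eq:junction}, along paths which avoid the reservoir. On $\Theta\setminus D$ it acts as in \eqref{eq:outside}. Moreover, the $\circ$-action of $N_1$ on $\Theta$ is trivial. Together with \eqref{eq:cocycle}, this proves (1) and (2).

Since $\supp\nu\subset N_0$, it also follows that $\Delta$ preserves $D\times\{1,\dots,5\}$ and $\Theta\setminus D$. On both sets $\Phi(\,\cdot\,,\gamma)$ vanishes for $\gamma\in\Delta$, and on the second one $\Delta$ acts by $\circ$. Let $\Delta_0$ consist of the elements of $\Delta\cap N_1$ which act trivially on the first set. It has finite index because $\beta(\Delta)$ is a finitely generated group of lamp configurations, and hence finite.
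\end{proof}

For a step distribution $\mu$ we define
\[
\kappa(\mu):=\sum_{\omega\in D}\PP\big(\omega\circ X_n\notin D\text{ for all }n\ge1\big).
\]

\begin{lem}\label{lem:kappa}
We have $\kappa(\mu)=(m_0+o(1))\,e_L(\mu)$.
\end{lem}

\begin{proof}
By symmetry of $\mu$, the expected number of points whose $\circ$-trajectory first meets $D$ at time $j$ is
\begin{equation}\label{eq:new}
\sum_{\omega\in D}\PP\big(\omega\circ X_n\notin D\text{ for }1\le n\le j\big).
\end{equation}
Hence $\kappa(\mu)=\lim_n\frac1n\EE\big|\bigcup_{j\le n}D\circ X_j^{-1}\big|$. Let $D_0$ be the fibre of $\Theta\to K_L\backslash B$ over the base point. For large $L$ it consists of the $m_0$ points of $D$ of level $0$. The sets $D_0\circ X_j^{-1}$ are again fibres, so the corresponding limit for $D_0$ equals $m_0e_L(\mu)$. In particular, $m_0e_L(\mu)\le\kappa(\mu)$.

Now let $\delta>0$. The random walk on the virtually cyclic group $\Lambda$ is recurrent. Hence there is $k$ such that, for large $L$, a $\circ$-trajectory starting in $D$ meets $D_0$ within $k$ steps with probability at least $1-\delta$. Applying this to each point at its first visit to $D$, we obtain $m_0e_L(\mu)\ge(1-\delta)\kappa(\mu)$.
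\end{proof}

In particular, $\kappa(\mu_1)\to0$. We can therefore choose a vector space $V$ over $\Z/2$, of cardinality $q$, such that $\kappa(\mu_1)\log q\to\theta$. By \eqref{eq:ratios} and Lemmas \ref{lem:escape} and \ref{lem:kappa},
\begin{equation}\label{eq:q}
\kappa(\mu_i)\log q\to\theta r_i,\qquad L^{1/2}=O(\log q),\qquad\log q=O(L^4).
\end{equation}

\begin{defn}
Let $b$ be a linear map into $V$ from the vector space over $\Z/2$ with the reservoir edges as basis. By \eqref{eq:cocycle}, the formula
\[
(\omega,x)\cdot\gamma:=\big(\omega\cdot\gamma,\;x+b(\Phi(\omega,\gamma))\big)
\]
defines an action of $\Gamma$ on $\Omega\times V$. We denote by $G_b$ the image of $\Gamma$ in $\bar B\times\Sym(\Omega\times V)$.
\end{defn}

The group $G_b$ is a quotient over $B$ in which $\ker\chi$ is locally finite. Indeed, a finitely generated subgroup of $\ker\chi<\Gamma$ has a subgroup of finite index which is trivial in $\bar B$ and in $Q$. Each of the finitely many generators of that subgroup is trivial for the action $\circ$, and so moves only finitely many points of $\Omega\times V$.

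We will choose $b$ uniformly at random. A statement holds for \emph{most} $b$ if it holds with probability $1-o(1)$. Entropies, and the symbols $\PP$ and $\EE$, refer to the random walk with $b$ fixed.

\subsection{Trajectories in the Reservoir}

We call a point of the reservoir \emph{interior} if its $\circ$-distance from $\supp\pi$ exceeds $R$. At an interior point, an element of length at most $R$ acts by $\circ$, along reservoir edges.

Fix $\rho\in[\|\nu\|,1)$ which satisfies Fact \ref{fact:vf}(1) for $\mu_1,\dots,\mu_m$. For the walk driven by any of $\nu,\mu_1,\dots,\mu_m$ we have, for large $L$ and all $n$,
\begin{equation}\label{eq:Qflat}
\max_{x\in Q}\PP(X_n=x\text{ in }Q)\le\rho^{\min\{n,\log^3L\}}.
\end{equation}
For $n\le\lceil\log^3L\rceil$ this holds because the support of $X_n$ injects into $Q$. It follows for larger $n$ since the left-hand side is non-increasing in $n$.

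\begin{lem}\label{lem:absorb}
Let $\delta>0$.
\begin{enumerate}
\item There is $n_0$ such that, for large $L$, the $\nu$-walk started at $p\cdot\tau\hat t^{\,n_0}$ is interior at all times $0\le n\le L^{14}$ with probability at least $1-\delta$.
\item There is $n_1$ such that, for large $L$, each $\mu_i$-walk started in $D$ is interior at all times $n_1\le n\le L^{14}$ with probability at least $1-\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Start one of these walks at the image of a fixed $u\in\Gamma$ in a copy of $Q$. It moves by $\circ$ until it meets the image of the ball $U_0$ of radius $R+1$. For large $L$ this takes at least $n(u):=(|u|-R-1)/R$ steps. By \eqref{eq:Qflat}, it happens within $L^{14}$ steps with probability at most
\begin{equation}\label{eq:return}
|U_0|\sum_{n\ge n(u)}\rho^n+o(1).
\end{equation}
The first term tends to zero as $|u|\to\infty$. In $\Omega_\infty$ the same term bounds the probability of ever meeting $U_0$.

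Next, the level extends to a function on $\Omega_\infty$ which is increased by $\chi(\gamma)$ under the action of $\gamma$. To see this, remove the edge $C$ from a copy of $\mathcal T$ in the reservoir. Give $g\in\Gamma$ the level $\chi(g)+W$ if $gA$ lies in the component of $tA$, and the level $\chi(g)-W$ otherwise. It follows that the points $p\cdot\tau\hat t^{\,n}$ of $\Omega_\infty$ are distinct. By Lemma \ref{lem:pure} they are not on the tape, so they tend to infinity in the reservoir. Together with \eqref{eq:return}, this proves (1).

The tape of $\Omega_\infty$ lies in a single orbit by Lemma \ref{lem:pure}(1). We have just seen that this orbit contains points from which the $\mu_i$-walk avoids the tape forever with positive probability. Hence the walk on this orbit is transient. On the other hand, from any point of the tape it reaches $D$ almost surely, by \eqref{eq:outside} and the recurrence of $\Lambda$. Thus it almost surely tends to infinity in the reservoir. Choose $n_1$ such that, with probability at least $1-\delta/2$, its position at time $n_1$ is a point $u$ for which the first term of \eqref{eq:return} is less than $\delta/4$. For large $L$ the first $n_1$ steps are the same in $\Omega$ and $\Omega_\infty$, and (2) follows.
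\end{proof}

The next lemma will show that distinct trajectories do not meet in the reservoir until shortly before they leave it.

\begin{lem}\label{lem:coincide}
Let $X_n$ be a $\mu_i$-walk and let $U\subset\Gamma$ be a fixed finite set. With probability $1-o(1)$, the following hold for all $u,u',g,g'\in U$ and all times $a\le j$ and $a'\le j'$ in $[0,L^{14}]$ with $j-a\ge L$.
\begin{enumerate}
\item $uX_j^{-1}X_ag\ne u'$ in $Q$.
\item If $uX_j^{-1}X_ag=u'X_{j'}^{-1}X_{a'}g'$ in $Q$, then $X_ag=X_{a'}g'$ in $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $n:=\lceil\log^2L\rceil$. There are $O(L^{56})$ choices of the data, so it suffices to bound each probability of failure by $\rho^n$. For (1) this follows from \eqref{eq:Qflat}. For (2) we distinguish three cases.

If $j'-a'\le2n$, then the right-hand side of the equation lies in a fixed set of size $\e^{O(n)}$. By \eqref{eq:Qflat}, the left-hand side does so with probability at most $\e^{O(n)}\rho^{\log^3L}\le\rho^n$.

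If $j'-a'>2n$ and $|a-a'|\ge n$, then the $n$ increments after time $\min\{a,a'\}$ occur on exactly one side of the equation. We condition on all other increments and apply \eqref{eq:Qflat}.

Finally, suppose that $j'-a'>2n$ and $|a-a'|<n$. Put $s:=\max\{a,a'\}$, so that $s+n\le\min\{j,j'\}$. Condition on the increments outside $(s,s+n]$. Then $Z:=X_{s+n}^{-1}X_s$ has law $\mu_i^{*n}$, whereas $w:=X_s^{-1}X_ag\,(X_s^{-1}X_{a'}g')^{-1}$ is fixed. The equation prescribes the image of $ZwZ^{-1}$ in $Q$. Since this element has length $O(n)$, it is also prescribed in $\Gamma$. If (2) fails then $w\ne1$, and Fact \ref{fact:vf}(1) gives the bound.
\end{proof}

\subsection{A Lower Bound for the Entropy}

In this subsection and the next, we fix $i$ and write $\mu:=\mu_i$, $\kappa:=\kappa(\mu_i)$ and $\theta_\mu:=\theta r_i$. By Lemma \ref{lem:escape}(1), for large $L$,
\begin{equation}\label{eq:late}
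\sum_{\omega\in D}\PP\big(\omega\circ X_n\in D\text{ for some }n>L^4\big)\le\e^{-L}.
\end{equation}
We will also use the following consequence of \eqref{eq:outside}, applied to the increments and their inverses. For $\omega\in D$, the points $\omega\cdot X_1,\dots,\omega\cdot X_n$ avoid $F$ if and only if $\omega\circ X_1,\dots,\omega\circ X_n$ avoid $D$, and in this case the two sequences coincide.

\begin{prop}\label{prop:entropy}
For most $b$ we have $h(G_b,\mu)\ge(1-\eta)^3\theta_\mu-o(1)$.
\end{prop}

\begin{proof}
We cut time into blocks. In each block we select points which leave the reservoir for the tape, and we show that their $V$-coordinates have almost maximal entropy.

Fix $M\in\N$ with $M/(M+4)\ge1-\eta$, and set
\[
T:=L^{13},\qquad T':=(M+4)T,\qquad k:=\lfloor(1-\eta)\kappa T\rfloor .
\]
Write $h:=h(\Gamma,\mu)$, and let $\lambda$ be the almost sure limit of $d(o,X_no)/n$, where $d$ is the distance in $\mathcal T$. We have $\lambda>0$, because $h>0$ and $\mathcal T$ is quasi-isometric to $\Gamma$. Let $\delta>0$ be a constant which is small in terms of $\Gamma$, $\eta$, $M$, $\lambda$ and $h-\theta_\mu$. Let $n_1$ be given by Lemma \ref{lem:absorb}(2).

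\emph{Step 1: The selection.} A \emph{departure} is a pair $(j,\omega)$ with $3T<j\le(M+3)T$ and $\omega\in D$ such that $y:=\omega\cdot X_j^{-1}$ satisfies $y\cdot X_a\notin F$ for $j<a\le T'$. We call $y$ its \emph{origin}. Distinct departures have distinct origins. The departure has \emph{type} $l\in\{1,\dots,M\}$ if $(l+2)T<j\le(l+3)T$. It is \emph{deep} if $y\cdot X_a$ is interior for $0\le a\le j-n_1$.

Let $I_j$ be the number of $\omega\in D$ with $\omega\circ X_j^{-1}X_a\notin D$ for $j<a\le j+L^4$. By \eqref{eq:late} we have $\kappa\le\EE I_j\le\kappa+\e^{-L}\le2\kappa$, and with probability $1-o(1)$ the $I_j$ count exactly the departures. Moreover, $I_j$ and $I_{j'}$ are independent if $|j-j'|\ge L^4$. A sum of $T$ consecutive $I_j$ therefore has variance $O(L^4T)$, which is $o(\kappa^2T^2)$ because $1/\kappa=O(L^4)$. So with probability $1-o(1)$ there are at least $(1-\eta/2)\kappa T$ departures of each type.

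Being a departure depends on the increments after time $j$, while the condition for being deep depends on those up to time $j$. By Lemma \ref{lem:absorb}(2), applied to the reversed walk, the expected number of departures which are not deep is at most $2\delta\kappa MT$. For small $\delta$, this number exceeds $\eta\kappa T/2$ with probability at most $\eta/2$.

Let $\mathcal E$ be the event that the following conditions hold.
\begin{enumerate}
\item[(a)] There are at least $k$ deep departures of each type.
\item[(b)] The conclusions of Lemma \ref{lem:coincide} hold for times in $[0,T']$, where $U$ is a ball whose radius is large in terms of $n_1$ and $R$.
\item[(c)] $|d(X_{lT}o,X_{l'T}o)-\lambda(l'-l)T|\le\delta T$ for $0\le l<l'\le M+4$.
\item[(d)] $\mu^{*lT}(X_{lT})\le\e^{-(h-\delta)lT}$ in $\Gamma$, for $1\le l\le M$.
\end{enumerate}
This event depends only on the first $T'$ increments, and $\PP(\mathcal E)\ge1-\eta$ for large $L$. On $\mathcal E$ we select the first $k$ deep departures of each type, ordering them by time and then by a fixed order on $D$. Let $Y$ be the list of their origins, and let $\xi:=\big(b(\Phi(y,X_{T'}))\big)_{y\in Y}$. Outside $\mathcal E$ both lists are empty. The selection does not depend on $b$.

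\emph{Step 2: The selected paths are isolated.} Suppose that $\mathcal E$ holds. Let $\sigma:=[o,X_{T'}o]$, and for $0\le l\le M$ let $\sigma_l$ be its initial segment of length $\lfloor\lambda lT\rfloor$. Since $\mathcal T$ is a tree and $\delta$ is small, (c) implies that
\begin{equation}\label{eq:track}
\sigma_l\subset[o,X_{(l+1)T}o],\quad\text{and }\sigma_l\text{ ends within distance }3\delta T+1\text{ of }X_{lT}o.
\end{equation}
Let $y,y'\in Y$, where $y$ has type $l$. Let $z$ be a vertex of $\sigma_l$ and $z'$ a vertex of $\sigma$. We claim that
\begin{equation}\label{eq:isolated}
y\cdot z=y'\cdot z'\quad\text{implies}\quad y=y'\text{ and }z=z'.
\end{equation}

Let $j$ and $j'$ be the departure times of $y$ and $y'$. A geodesic $[o,X_no]$ is covered by the geodesics $[X_ao,X_{a+1}o]$ with $a<n$. Hence $z=X_agA$ and $z'=X_{a'}g'A$, with $|g|,|g'|\le R$, $a<(l+1)T$ and $a'<T'$. In particular, $j-a\ge T$.

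Up to time $j-n_1$ the point $y$ moves by $\circ$ in one copy of $Q$, and at that time it is within $n_1$ steps of $D$. A path can enter this copy only at the vertices $A$ and $tA$. Hence $y\circ X_j$ is the image of some $u\in U$, and $y\cdot z$ is the vertex $uX_j^{-1}X_agA$ of this copy. We also see that $y\cdot\sigma_l$ consists of reservoir edges.

If $a'>j'$, then $y'\cdot z'$ lies on the tape, and so differs from $y\cdot z$. If $j'-n_1<a'\le j'$ and $y'\cdot z'$ lies in the reservoir, then it is represented by an element of $U$. It therefore differs from $y\cdot z$ by Lemma \ref{lem:coincide}(1). In the remaining case $y'\cdot z'=u'X_{j'}^{-1}X_{a'}g'A$, where $u'\in U$ represents $y'\circ X_{j'}$. Suppose that $y\cdot z=y'\cdot z'$. Then $y$ and $y'$ lie in the same copy of $Q$. After multiplying $g'$ by an element of $A$, Lemma \ref{lem:coincide}(2) gives $X_ag=X_{a'}g'$. This implies $z=z'$ and $y=y'$, which proves \eqref{eq:isolated}.

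\emph{Step 3: The entropy of one block.} Consider two outcomes $X$ and $X'$ in $\mathcal E$ which have the same list $Y$. Suppose that the corresponding segments $\sigma_l$ and $\sigma_l'$ differ. We claim that the vectors
\begin{equation}\label{eq:vectors}
\Phi(y,X_{T'})+\Phi(y,X'_{T'}),\qquad y\in Y\text{ of type at least }l,
\end{equation}
are linearly independent.

Otherwise, for some non-empty set $Y_0$ of such points, the sum $\psi:=\sum_{y\in Y_0}\Phi(y,X_{T'})$ is the same for both outcomes. Let $y\in Y_0$. By \eqref{eq:isolated}, the only edge of $\psi$ at the vertex $yA$ is the first edge of $y\cdot\sigma_l$. Likewise, the only edges of $\psi$ at an inner vertex of this path are its two path edges. Thus $y\cdot\sigma_l$ is found by following $\psi$ from $yA$ for $\lfloor\lambda lT\rfloor$ steps. The same applies to $y\cdot\sigma_l'$. Uniqueness of path lifting now gives $\sigma_l=\sigma_l'$, which is a contradiction.

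Next, let $1\le l\le M$. By \eqref{eq:track}, prescribing $\sigma_l$ leaves at most $\e^{c_1\delta T}$ possibilities for $X_{lT}$, where $c_1$ depends only on $\Gamma$. By (d), the probability that $\mathcal E$ holds and that $\sigma_l$ equals a given segment is at most
\begin{equation}\label{eq:prefix}
\e^{c_1\delta T-(h-\delta)lT}\le q^{-kl}.
\end{equation}
Here we used that $k\log q\le(\theta_\mu+o(1))T$, that $\theta_\mu<h$, and that $\delta$ is small. The bound $q^{-kl}$ holds trivially for $l=0$.

Now take independent outcomes $X$ and $X'$. Suppose that both lie in $\mathcal E$ and have the same list $Y$, and let $l\le M$ be maximal with $\sigma_l=\sigma'_l$. There are then $k(M-l)$ independent vectors of the form \eqref{eq:vectors}. So the two lists $\xi$ agree for at most a fraction $q^{-k(M-l)}$ of all $b$. By \eqref{eq:prefix}, the average over $b$ of
\[
\sum_{x}\PP\big(\mathcal E\text{ holds and }(Y,\xi)=x\big)^2
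\]
is at most $\sum_{l=0}^Mq^{-kl}q^{-k(M-l)}=(M+1)q^{-kM}$. For most $b$ the sum is therefore at most $Lq^{-kM}$, and we fix such a $b$.

By \eqref{eq:renyi}, the entropy of $(Y,\xi)$ under $\PP(\,\cdot\mid\mathcal E)$ is at least $kM\log q-\log(4L)$. That of $Y$ is at most $kM\log|F|$, and $\log|F|=o(\log q)$ by \eqref{eq:q}. We conclude that
\begin{equation}\label{eq:block}
H(\xi\mid Y)\ge(1-\eta)(1-o(1))\,kM\log q\ge\big((1-\eta)^3\theta_\mu-o(1)\big)T'.
\end{equation}

\emph{Step 4: Many blocks.} Run the walk for $n$ blocks of length $T'$. The increments in block $s\in\{0,\dots,n-1\}$ define a copy $(Y_s,\xi_s)$ of $(Y,\xi)$ which is independent of the earlier increments. Set
\[
\zeta_s:=\big(b(\Phi(y\cdot X_{sT'}^{-1},X_{(s+1)T'}))\big)_{y\in Y_s}.
\]
By \eqref{eq:cocycle}, the difference $\zeta_s-\xi_s$ is a function of $Y_s$ and the earlier increments. Those increments also determine $\zeta_0,\dots,\zeta_{s-1}$. The chain rule therefore gives
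\begin{equation}\label{eq:chain}
H(\zeta_0,\dots,\zeta_{n-1})\ge nH(\xi\mid Y).
\end{equation}

Call a block \emph{exceptional} if one of its selected trajectories ever returns to $F$ after its departure. By \eqref{eq:late} this has probability at most $T'\e^{-L}$. Consider the following additional data, in which times $j$ are counted from the start of the whole walk and $\bar X_j$ denotes the image of $X_j$ in $\bar B$.
\begin{itemize}
\item The selected departures $(j,\omega)$, the corresponding $\bar X_j$, and $\bar X_{nT'}$.
\item The set of exceptional blocks, together with their lists $\zeta_s$.
\end{itemize}
There are at most $\kappa nT'$ selected departures, and $\kappa=o(1)$. By Lemma \ref{lem:sparse}(1), the first item has entropy at most $o(1)nT'$, uniformly in $n$. The second has entropy at most $n(\log2+T'\e^{-L}kM\log q)=O(n)$.

For a selected departure $(j,\omega)$ in a block which is not exceptional, these data determine the final position $\omega\circ\bar X_j^{-1}\bar X_{nT'}$ of the trajectory. Its $V$-coordinate does not change after the block. The corresponding entry of $\zeta_s$ can thus be read off from the image of $X_{nT'}$ in $G_b$. Hence the entropy of that image is at least $H(\zeta_0,\dots,\zeta_{n-1})-o(1)nT'$. We combine this with \eqref{eq:block} and \eqref{eq:chain}, divide by $nT'$, and let $n\to\infty$.
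\end{proof}

\subsection{An Upper Bound for the Drift}

We first construct many short elements which change the $V$-coordinate over $p$ and leave the rest of the tape untouched.

\begin{lem}\label{lem:writers}
For large $L$ there is a set $\mathcal W\subset N_1$ with the following properties.
\begin{enumerate}
\item Each $w\in\mathcal W$ fixes $\Theta$ pointwise, and $\Phi(\omega,w)=0$ for all $\omega\in\Theta\setminus\{p\}$.
\item The set $\mathcal C:=\{\Phi(p,w):w\in\mathcal W\}$ has at least $q^{1+\eta/2}$ elements.
\item Each $w\in\mathcal W$ satisfies $|w|_S\le\big(\frac{(1+\eta)^2}{v-\eta}+o(1)\big)\log q$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:absorb}(1) with $\delta=1/4$, and set $u:=\tau\hat t^{\,n_0}$ and $y:=p\cdot u$. With $r$ and $\nu$ as in Lemma \ref{lem:nu}, let $Z_n$ be the $\nu$-walk and put
\[
k:=\Big\lceil\frac{(1+\eta)\log q}{2r(v-\eta)}\Big\rceil .
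\]
With probability at least $3/4$, the points $y\cdot Z_n$ with $n\le k$ are interior. By \eqref{eq:Qflat}, with probability $1-o(1)$ no $Z_a^{-1}Z_{a'}$ with $a+\log^2L\le a'\le k$ agrees in $Q$ with an element of length at most $2R+1$.

If both events occur, then $y\cdot[o,Z_ko]$ is a simple path of reservoir edges. Indeed, suppose that two vertices $Z_agA$ and $Z_{a'}g'A$ of the geodesic, with $|g|,|g'|\le R$, have the same image. The second event forces $|a-a'|<\log^2L$, and then the two vertices coincide by the choice of $Q$.

The $\Delta$-orbit of $y$ avoids the tape, by the proof of Lemma \ref{lem:pure}. Hence $(\Delta_0Z_n,\,y\cdot Z_n)$ is a symmetric Markov chain on a set of size $\exp(O(\log^4L))$. By Theorem \ref{thm:carne} and \eqref{eq:q}, with probability $1-o(1)$ its state at time $k$ is within $\eta k$ steps of its initial state.

Let $\mathcal Z$ be the set of values of $Z_k$ for which the path is simple and consists of reservoir edges, and for which this distance bound holds. Then $\nu^{*k}(\mathcal Z)\ge1/2$. Since $\sum_\gamma\nu^{*k}(\gamma)^2\le\|\nu\|^{2k}\le q^{-(1+\eta)}$, the Cauchy--Schwarz inequality gives $|\mathcal Z|\ge q^{1+\eta}/4$. Choose $\mathcal Z'\subset\mathcal Z$ on which the state of the chain is constant, with $|\mathcal Z'|\ge|\mathcal Z|\exp(-O(\log^4L))$. There is a product $g$ of at most $\eta k$ elements of $\supp\nu$ such that $\gamma g\in\Delta_0$ and $y\cdot\gamma g=y$ for all $\gamma\in\mathcal Z'$. We define
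\[
\mathcal W:=\{u\gamma gu^{-1}:\gamma\in\mathcal Z'\}.
\]

Property (1) follows from Lemma \ref{lem:pure} and \eqref{eq:cocycle}, since $u$ maps $\Theta\setminus\{p\}$ into $\Theta$ and maps $p$ to $y$. Property (3) holds because $|\gamma g|_S\le2r(1+\eta)k$ and $u$ does not depend on $L$. Finally,
\[
\Phi(p,u\gamma gu^{-1})=\Phi(y,\gamma)+\Phi(y\cdot\gamma,g),
\]
and the last term is constant on $\mathcal Z'$. A simple path is determined by its initial vertex and its set of edges, so $\Phi(y,\gamma)$ determines $\gamma A$. Thus $|\mathcal C|\ge|\mathcal Z'|/|A|$, and (2) follows from \eqref{eq:q}.
\end{proof}

Next we show that everything except the $V$-coordinates can be reproduced by a short word. Let $P$ be the image of $\Gamma$ in $\bar B\times\Sym(\Omega)$ under the rewired action, and set
\[
E_n:=\{\omega\in\Omega:\omega\cdot X_j\in F\text{ for some }0\le j\le n\}=F\cup\bigcup_{j\le n}D\circ X_j^{-1}.
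\]
The second equality follows from \eqref{eq:outside}. By \eqref{eq:new} and \eqref{eq:late}, we have $\lim_n\frac1n\EE|E_n|=\kappa$ and
\begin{equation}\label{eq:En}
\EE|E_n|\le|F|+|D|L^4+2\kappa n .
\end{equation}
Let $J_n$ consist of $0$, $n$, and the times $1\le j\le n$ with $E_j\ne E_{j-1}$. Then $|J_n|\le|E_n|+2$.

\begin{lem}\label{lem:perm}
There are random elements $w_n\in\Gamma$, not depending on $b$, such that $X_nw_n^{-1}$ is trivial in $P$, such that $\Phi(\omega,X_nw_n^{-1})=0$ for all $\omega\notin E_n$, and such that $\limsup_n\frac1n\EE|w_n|_S=o(1)$.
\end{lem}

\begin{proof}
Let $X_n^P$ be the image of $X_n$ in $P$, and set $H_n:=H(X_n^P,E_n)$. The pair at time $n+n'$ is a function of the pairs formed from the first $n$ and the last $n'$ increments. Hence $H_n$ is subadditive.

We estimate $H_n$ for $n=|F|L^{13}$. For this $n$, \eqref{eq:En} gives $\EE|E_n|\le3\kappa n$. The set $E_n$ and the element $\bar X_n$ are determined by $(\bar X_j)_{j\in J_n}$, so their joint entropy is $o(n)$ by Lemma \ref{lem:sparse}(1). They determine the action of $X_n$ on $\Omega\setminus E_n$, which leaves at most $|E_n|!$ possibilities for $X_n^P$. Since $\kappa=O(L^{-1/2})$, we have
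\[
\EE\log(|E_n|!)\le3\kappa n\log(|F|+n|D|)=O(\kappa n\log^4L)=o(n).
\]
By subadditivity it follows that $\lim_nH_n/n=o(1)$.

For a finite set $E\subset\Omega$, restrict the transition matrix of the walk on $P$ to $\{g\in P:F\cdot g^{-1}\subset E\}$. The restriction is symmetric and substochastic. Let $d_E(g)$ be the distance from $1$ to $g$ in its graph. If $E_n=E$, then the walk stays in this subset of $P$ up to time $n$. Hence Theorem \ref{thm:carne} gives
\[
\PP(X_n^P=g,\;E_n=E)\le2\exp\big(-d_E(g)^2/2n\big).
\]
Taking logarithms and expectations, we obtain $\EE\,d_{E_n}(X_n^P)^2\le2n(H_n+\log2)$.

Let $w_n$ be the product of elements of $\supp\mu$ along a path which realizes $d_{E_n}(X_n^P)$. It has the same image in $P$ as $X_n$, and it satisfies the length bound. If $\omega\notin E_n$, then its trajectories along this path and along the walk both avoid $F$. Thus $\Phi(\omega,w_n)=\Phi(\omega,X_n)=0$ by \eqref{eq:outside}, and $\Phi(\omega,X_nw_n^{-1})=0$ by \eqref{eq:cocycle}.
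\end{proof}

\begin{prop}\label{prop:drift}
For most $b$ we have $\ell_S(G_b,\mu)\le\frac{(1+\eta)^2}{v-\eta}\,\theta_\mu+o(1)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:hash} and Lemma \ref{lem:writers}(2), for most $b$ the set $b(\mathcal C)$ contains more than half of $V$. In that case $b(\mathcal C)+b(\mathcal C)=V$.

For $\omega\in E_n\cap\Theta$ set $x_\omega:=b(\Phi(\omega,X_nw_n^{-1}))$. Let $E_n'$ be the set of those $\omega$ for which $x_\omega\notin b(\mathcal C)$. The flows involved do not depend on $b$. By Lemma \ref{lem:hash}, the average over $b$ of $\EE|E_n'|$ is therefore at most $2q^{-\eta/2}\,\EE|E_n|$. Fatou's lemma and Markov's inequality show that, for most $b$,
\begin{equation}\label{eq:bad}
\liminf_{n\to\infty}\tfrac1n\EE|E'_n|\le q^{-\eta/4}\kappa .
\end{equation}
We fix a $b$ with both properties.

Every $\omega\in E_n\cap\Theta$ satisfies $\omega\circ\bar X_jg=p$ for some $j\in J_n$ and some $g$ with $|g|\le2R$. By Lemma \ref{lem:sparse}(2), there is a closed path from $1$ in the Cayley graph of $\bar B$ which passes through one such element $\bar X_jg$ for each $\omega$, and whose expected length is at most $o(1)n$ for all large $n$. Spell out this path, and replace each letter $s^{\pm1}$ by $\hat s^{\pm1}$. This multiplies the length by a factor independent of $L$.

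At the place assigned to $\omega$, insert an element $w\in\mathcal W$ with $b(\Phi(p,w))=x_\omega$. If $\omega\in E'_n$, insert instead two elements of $\mathcal W$ whose values add up to $x_\omega$. Let $z_n\in\Gamma$ be the resulting product. It is trivial in $\bar B$. By Lemma \ref{lem:pure}(1) and Lemma \ref{lem:writers}(1), it acts on $\Theta\times V$ by adding $x_\omega$ over each $\omega\in E_n\cap\Theta$, and trivially over all other points of $\Theta$. By Lemma \ref{lem:perm}, the same is true of $X_nw_n^{-1}$.

Thus $z_n^{-1}X_nw_n^{-1}$ is trivial in $\bar B$ and fixes $\Theta\times V$ pointwise. Since $\Omega\setminus\Theta$ is finite, $G_b$ has only finitely many such elements, so their lengths are bounded independently of $n$. It follows that
\[
\ell_S(G_b,\mu)\le\liminf_{n\to\infty}\frac{\EE|z_n|_S+\EE|w_n|_S}{n}\le\kappa\,(1+q^{-\eta/4})\max_{w\in\mathcal W}|w|_S+o(1),
\]
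where we used \eqref{eq:bad}. Lemma \ref{lem:writers}(3) and \eqref{eq:q} now give the assertion.
\end{proof}

The two propositions combine to give the main result of this section.

\begin{thm}\label{thm:step}
Let $\Gamma$ be an HNN quotient with a finite generating set $S$. Let $\varepsilon>0$, and let $\theta>0$ satisfy $\theta r_i<h(\Gamma,\mu_i)$ for all $i$. Then $\Gamma$ has a quotient $G$ over $B$ in which $\ker\chi$ is locally finite and which satisfies, for all $i$,
\[
h(G,\mu_i)>\theta r_i-\varepsilon\qquad\text{and}\qquad\ell_S(G,\mu_i)\,v_S(\Gamma)<\theta r_i+\varepsilon .
\]
\end{thm}

\begin{proof}
Choose first $\eta$ small and then $L\in\mathbb L$ large. Take $G:=G_b$ for a $b$ which satisfies Propositions \ref{prop:entropy} and \ref{prop:drift} for each of the finitely many $i$.
\end{proof}

\section{Proof of the Main Results}\label{sec:proofs}

In order to iterate Theorem \ref{thm:step}, we have to return to the class of HNN quotients. The following lemma does this by the construction of \cite{BS78}.

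\begin{lem}\label{lem:approx}
Let $G$ be a quotient over $B$ in which $\ker\chi$ is locally finite, and let $\mathcal R\subset\F_d$ be a finite set of relators of $G$. Then there is an HNN quotient $\Gamma$ in which all elements of $\mathcal R$ are trivial and which satisfies $h(\Gamma,\mu_i)\ge h(G,\mu_i)$ for all $i$.
\end{lem}

\begin{proof}
Let $A_n$ be the finite subgroup of $G$ generated by the elements $t^{-j}a_lt^j$ with $0\le j\le n$ and $1\le l<d$. Let $\Gamma'$ be the HNN extension of $A_n$ along the map $A_{n-1}\to A_n$, $c\mapsto t^{-1}ct$. There are natural epimorphisms $\F_d\to\Gamma'\to G$. Every element of $\mathcal R$ lies in $\ker\chi$. If $n$ is large, it is therefore conjugate by a power of $t$ to a word in the generators of $A_n$. This word is trivial in $A_n$, and hence in $\Gamma'$.

Let $K$ be the kernel of the action of $\Gamma'$ on its Bass--Serre tree. It is contained in $A_{n-1}$. It contains every finite normal subgroup, since such a subgroup fixes one vertex and therefore all of them. Moreover, $\beta(K)$ is a finite normal subgroup of $B$, and so is trivial. Thus $\Gamma:=\Gamma'/K$ is an HNN quotient with vertex group $A_n/K$. Since $K$ is finite, $h(\Gamma,\mu_i)=h(\Gamma',\mu_i)\ge h(G,\mu_i)$.
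\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The free product $\Gamma_1:=(\Z/3)^{d-1}*\langle t\rangle$ is an HNN quotient with $C$ trivial. As it is non-amenable, we have
\[
c_0:=\min_ih(\Gamma_1,\mu_i)/r_i>0 .
\]
Fix $c\in(0,c_0)$. Let $(S_k)_{k\ge1}$ be a sequence in which every finite subset of $\F_d$ occurs infinitely often. We construct HNN quotients $\Gamma_1\to\Gamma_2\to\cdots$, each a quotient of the preceding one, such that the following hold for all $k$ and $i$.
\begin{enumerate}
\item[(a)] $h(\Gamma_k,\mu_i)>cr_i$.
\item[(b)] If $S_k$ generates $\Gamma_k$, then $\ell_{S_k}(\Gamma_{k+1},\mu_i)\,v_{S_k}(\Gamma_k)<(c+2/k)r_i$.
\item[(c)] The elements $t^{-j}a_lt^j$ with $|j|\le k$ and $1\le l<d$ generate a finite subgroup of $\Gamma_{k+1}$.
\end{enumerate}

Suppose that $\Gamma_k$ satisfies (a). Let $S:=S_k$ if this set generates $\Gamma_k$, and let $S$ be any finite generating set otherwise. Choose $\theta\in(c,c+1/k)$ with $\theta r_i<h(\Gamma_k,\mu_i)$ for all $i$, and set $\varepsilon:=(\theta-c)\min_ir_i$. Theorem \ref{thm:step} gives a quotient $G_k$ of $\Gamma_k$ over $B$ in which $\ker\chi$ is locally finite, such that
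\[
h(G_k,\mu_i)>cr_i\qquad\text{and}\qquad\ell_S(G_k,\mu_i)\,v_S(\Gamma_k)<(c+2/k)r_i .
\]
The second inequality remains true if the drift is replaced by $\frac1n\EE|X_n|_S$ for a suitable $n$. It is therefore a consequence of finitely many relators of $G_k$. The same is true of the finiteness of the subgroup in (c). Let $\mathcal R$ consist of these relators and a finite set of defining relators of $\Gamma_k$. Applying Lemma \ref{lem:approx} to $G_k$ and $\mathcal R$, we obtain the required group $\Gamma_{k+1}$.

Let $G$ be the direct limit of the groups $\Gamma_k$. It is a quotient over $B$. The kernel of $\chi:G\to\Z$ is generated by the elements $t^{-j}a_lt^j$, so it is locally finite by (c). This proves assertion (1).

For fixed $n$ and all large $k$, the entropy of $X_n$ is the same in $G$ as in $\Gamma_k$. By (a) it is at least $ncr_i$. Hence $h(G,\mu_i)\ge cr_i$.

Finally, let $S$ be a finite generating set of $G$, and lift it to a finite subset of $\F_d$. Finitely many relators of $G$ express $t,a_1,\dots,a_{d-1}$ in terms of $S$, so $S$ generates $\Gamma_k$ for all large $k$. Since $S=S_k$ for infinitely many $k$, (b) shows that
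\[
\ell_S(G,\mu_i)\,v_S(G)\le\ell_S(\Gamma_{k+1},\mu_i)\,v_S(\Gamma_k)<(c+2/k)r_i
\]
for arbitrarily large $k$. Together with \eqref{eq:fund}, we obtain
\[
cr_i\le h(G,\mu_i)\le\ell_S(G,\mu_i)\,v_S(G)\le cr_i .
\]
Since $r_1=1$ and all $r_i$ are positive, this proves (2) and (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Apply Theorem \ref{thm:main} to the uniform measure on the $2d$ elements $t^{\pm1},a_1^{\pm1},\dots,a_{d-1}^{\pm1}$. These elements are distinct and non-trivial in $B$, and hence in each of the groups $G$ constructed above. The resulting walk is therefore the simple random walk on a $2d$-regular Cayley graph of $G$, and its entropy is the prescribed number $c\in(0,c_0)$. A countable group has only countably many generating $d$-tuples. So each isomorphism class accounts for at most countably many values of $c$, and the corollary follows.
\end{proof}

\end{document}
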